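\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title{On planes in $G$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's theorem that there are no planes on a
$G$-Fano threefold of the main series of genus at least~$6$. The proof rests on
the adjunction formula and the Hodge index theorem. An example shows that the
bound on the genus is sharp.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Fix a field $\Bbbk$ of characteristic zero, a threefold $X$ over $\Bbbk$, and a
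group $G$ acting on $\overline X=X\otimes\bar\Bbbk$ in one of two ways.

(a) \textit{Geometric case}: $\Bbbk=\bar\Bbbk$, and $G$ is a finite group acting
by $\Bbbk$-automorphisms.

(b) \textit{Algebraic case}: $G=\operatorname{Gal}(\bar\Bbbk/\Bbbk)$, with its
natural action.

Suppose that $X$ is a Fano threefold with terminal Gorenstein singularities. One
calls it \textit{$G$-Fano} when $\operatorname{rk}\Cl(\overline X)^G=1$, and
\textit{of the main series} when $\Pic(\overline X)=\ZZ\cdot K_{\overline X}$.
Its \textit{genus} $g=\mathrm g(X)$ is given by $(-K_X)^3=2g-2$. A
\textit{plane} on $X$ is a surface in $\overline X$ that has degree~$1$ in the
anticanonical embedding.

Our purpose is to give a simpler proof of the main theorem of~\cite{1}.

\begin{theorem}[{Prokhorov \cite[Theorem~1.1]{1}}]
\label{t1.1}
There are no planes on a $G$-Fano threefold of the main series of genus
$g\ge6$.
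\end{theorem}

The interest of this statement comes from the minimal model program. When there
are no planes, the program can be run on a $\mathbb Q$-factorialization without
leaving the class of terminal factorial weak Fano threefolds
(see~\cite[Theorem~3.1]{2}).

The group is needed only to produce a pluri-anticanonical divisor made of
planes. Theorem~\ref{t1.1} is therefore a consequence of the next statement, in
which the Picard number is arbitrary.

\begin{theorem}
\label{t1.2}
Let $X\subset\PP^{g+1}$ be a Fano threefold of genus $g$ with terminal
Gorenstein singularities over $\bar\Bbbk$, embedded by $\lvert-K_X\rvert$.
Suppose that $X$ contains distinct planes $\Pi_1,\dots,\Pi_n$ such that
$$
D:=\Pi_1+\dots+\Pi_n\sim-aK_X
$$
for an integer $a\ge1$. Then $g\le5$.
\end{theorem}

The only earlier proof of Theorem~\ref{t1.1} known to us is the original one
\cite[\S\,3]{1}. It uses the quadrics through $X$ and inversion of adjunction to
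show that the pair $(X,D)$ is log canonical and to describe its zero-dimensional
log canonical centers. These centers are counted twice, combinatorially and by
Nadel vanishing. The resulting Diophantine equation leaves the case
$(g,a)=(7,3)$. That case is removed by Namikawa's bound on the number of
singular points, which involves a smoothing of $X$ and the Hodge numbers of
nonsingular Fano threefolds.

From \cite{1} we keep the divisor $D$ and the observation, made on a K3 section,
that each of its planes meets $a+2$ others along lines. The other steps are
replaced by one remark: \textit{the components of $D$ lying in any given
hyperplane form a Gorenstein surface}. By adjunction, two planes of this surface
that share a line have equally many neighbours in it. The Hodge index theorem
then shows that a hyperplane through one plane and three of its neighbours meets
$X$ only in components of $D$. For $g\ge6$ there are too many such hyperplanes.
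Besides very ampleness of $-K_X$, which is also the starting point of~\cite{1},
we need nothing about the projective model of $X$. In particular, we do not need
$X$ to be an intersection of quadrics.

Our count of neighbours is close in spirit to a theorem of Benedetti, Di Marca
and Varbaro~\cite{3}: in an arithmetically Gorenstein arrangement of lines with
planar singularities, all lines meet the same number of others. Hyperplane
sections of K3 surfaces that split into lines were studied by
Degtyarev~\cite{4}. They occur in degrees as large as~$28$, so the K3 section
alone does not give Theorem~\ref{t1.2}. Neither of these two papers is used in
our proof.

It was left open in \cite{1} whether a $G$-Fano threefold of the main series of
genus~$5$ can contain a plane. It can, so both theorems are sharp.

In \S\,\ref{s2} we state the standard facts that we use. Both theorems are
proved in \S\,\ref{s3}. The example of genus~$5$, which is independent of the
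proof, is given in \S\,\ref{s4}.

\section{Preliminaries}
\label{s2}

From now on we work over $\bar\Bbbk$ and write $X$ for $\overline X$. The
geometric and algebraic cases are treated together.

\begin{theorem}[{\cite[Theorem~1.1]{5}, \cite[Lemma~5.1]{6}}]
\label{t2.1}
Terminal Gorenstein threefold singularities are isolated hypersurface
singularities. On a threefold with such singularities, every $\mathbb Q$-Cartier
Weil divisor is Cartier.
\end{theorem}

\begin{theorem}[{\cite[Corollary~2.1.14]{7}, \cite[Theorem~4.2]{2}}]
\label{t2.2}
A Fano threefold $X$ of genus $g$ with terminal Gorenstein singularities has
$\dim\lvert-K_X\rvert=g+1$. If $\Pic(X)=\ZZ\cdot K_X$ and $g\ge5$, then $-K_X$
is very ample.
\end{theorem}

We use adjunction in the following form. Let $V$ be a projective Gorenstein
scheme of pure dimension; that is, $V$ is Cohen--Macaulay and its dualizing
sheaf $\omega_V$ is invertible. Then an effective Cartier divisor $Z\subset V$
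is again Gorenstein, and
\begin{equation}
\label{eq2.1}
\omega_Z\simeq\bigl(\omega_V\otimes\OO_V(Z)\bigr)|_Z.
\end{equation}

Finally, let $h$ be an ample divisor and $C$ any divisor on a nonsingular
projective surface. The Hodge index theorem
\cite[Ch.~V, Theorem~1.9 and Exercise~1.9]{8} gives
\begin{equation}
\label{eq2.2}
(h^2)(C^2)\le(h\cdot C)^2.
\end{equation}

\section{Planes}
\label{s3}

Let $X$ and $D$ be as in Theorem~\ref{t1.2}. Unions of planes always carry the
reduced scheme structure. The surface $D$ is Gorenstein, being a Cartier divisor
on $X$. We call two planes \textit{neighbours} if their intersection is a line.

Fix a general hyperplane section $S\subset X$, and let $h$ be its hyperplane
class. The singularities of $X$ are isolated, so $S$ is a nonsingular surface.
It has $K_S\sim0$ and $h^2=2g-2$, and it contains none of the nonempty linear
spaces $\Pi_i\cap\Pi_j$. Hence the $l_i:=\Pi_i\cap S$ are distinct lines, and
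\begin{equation}
\label{eq3.1}
l_i\cdot l_j=
\begin{cases}
-2&\text{if $i=j$},\\
1&\text{if $\Pi_i$ and $\Pi_j$ are neighbours},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

For a hyperplane $\Lambda\subset\PP^{g+1}$, put
$$
B:=\bigcup_{\Pi_i\subset\Lambda}\Pi_i,
\qquad
C:=\sum_{\Pi_i\subset\Lambda}l_i.
$$

\begin{lemma}
\label{l3.1}
For every $\Lambda$, the surface $B$ is Gorenstein.
\end{lemma}

\begin{proof}
Let $P\in B$, and let $T\subset\PP^{g+1}$ be the embedded tangent space to $X$
at $P$. It contains every $\Pi_i$ passing through $P$, and $\dim T\le4$ by
Theorem~\ref{t2.1}. If $T\subset\Lambda$, then $B$ coincides near $P$ with the
Gorenstein surface $D$. If $T\not\subset\Lambda$, then the components of $B$
through $P$ lie in the linear space $T\cap\Lambda$, of dimension at most~$3$. So
near $P$ the surface $B$ is a hypersurface in $\PP^3$, and is again Gorenstein.
\end{proof}

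\begin{lemma}
\label{l3.2}
If $\Pi_i,\Pi_j\subset B$ are neighbours, then $C\cdot l_i=C\cdot l_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l3.1}, the sheaf $\mathscr L:=\omega_B\otimes\OO_B(1)$ is
invertible, and the hyperplane section $B\cap S$ of $B$ is Cohen--Macaulay. This
section is generically reduced, hence reduced, so it equals $C$ as a scheme.
Applying \eqref{eq2.1} to $C\subset B$ and to $C\subset S$, we get
$$
\mathscr L|_C\simeq\omega_C\simeq\OO_S(C)|_C.
$$
An invertible sheaf on a plane has the same degree on all lines of that plane.
Therefore
\[
C\cdot l_i=\deg\mathscr L|_{l_i}=\deg\mathscr L|_{\Pi_i\cap\Pi_j}
=\deg\mathscr L|_{l_j}=C\cdot l_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.2}]
Suppose that $g\ge6$. We have $\sum_jl_j\sim ah$, so $l_1\cdot\sum_jl_j=a$. By
\eqref{eq3.1}, the plane $\Pi_1$ has $a+2\ge3$ neighbours in $D$. Choose three of
them, and a point $Q\in X\setminus D$. Together with $\Pi_1$ they span a linear
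space of dimension at most $2+3+1=6\le g$. Take for $\Lambda$ a hyperplane
containing this space. Then \eqref{eq3.1} gives $C\cdot l_1\ge-2+3=1$.

Let $C_0$ be the connected component of $C$ containing $l_1$, and let
$m=h\cdot C_0$ be the number of its lines. By \eqref{eq3.1} and
Lemma~\ref{l3.2}, every line $l_i\subset C_0$ satisfies
$$
C_0\cdot l_i=C\cdot l_i=C\cdot l_1\ge1.
$$
Summing over these lines, we get $C_0^2\ge m$. Now \eqref{eq2.2} gives
$(2g-2)m\le m^2$, that is, $m\ge2g-2$.

But $X\cap\Lambda$ is an effective divisor on $X$ of degree $2g-2$. It contains
the $m$ planes corresponding to $C_0$, and at least one more component, passing
through $Q$. Hence $m<2g-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.1}]
By Theorem~\ref{t2.2}, the system $\lvert-K_X\rvert$ embeds $X$ in $\PP^{g+1}$.
Suppose that $X$ contains a plane. Its $G$-orbit consists of planes, since $G$
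preserves $K_X$. The orbit is finite: in case~(a) the group is finite, and in
case~(b) the plane is defined over a finite extension of $\Bbbk$. Let $D$ be the
sum of the distinct planes of the orbit. Since $\operatorname{rk}\Cl(X)^G=1$, a
positive multiple of $D$ is linearly equivalent to a multiple of $K_X$. By
Theorem~\ref{t2.1}, $D$ is Cartier. As $\Pic(X)=\ZZ\cdot K_X$, we have
$D\sim-aK_X$ for an integer $a\ge1$. Theorem~\ref{t1.2} now gives $g\le5$,
contrary to the hypothesis.
\end{proof}

\section{An example of genus $5$}
\label{s4}

To check the $G$-Fano condition below we pass to the quotient by $G$, as is done
for the Burkhardt quartic in \cite[Example~1.2]{1}.

\begin{example}
\label{e4.1}
Let $t,x_1,y_1,x_2,y_2,x_3,y_3$ be coordinates on $\PP^6$ over $\mathbb C$. Put
$s_i=x_i+y_i$, and let $L_1,L_2,L_3$ be general linear forms in $t,s_1,s_2,s_3$.
Define $X\subset\PP^6$ by
$$
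x_iy_i=tL_i,\qquad i=1,2,3.
$$
The group $G=(\ZZ/2\ZZ)^3$ acts by the transpositions $x_i\leftrightarrow y_i$.
Writing the equations as
\begin{equation}
\label{eq4.1}
x_i^2-s_ix_i+tL_i=0,
\end{equation}
we see that $(t:s_1:s_2:s_3)$ defines a finite morphism $X\to\PP^3$, which is the
quotient by $G$. In particular, $X$ is a complete intersection of dimension~$3$.

We claim that $X$ has only ordinary double points. In the chart $t=1$, the
coefficients of $t$ in the $L_i$ become general constant terms. So this part of
$X$ is a general fiber of a morphism $\mathbb A^6\to\mathbb A^3$, and is
nonsingular. Now let $P\in X$ have $t=0$, and let $I$ be the set of indices $i$
with $x_i=y_i=0$ at $P$. For $i\notin I$, exactly one of $x_i,y_i$ vanishes at
$P$. Then $s_i\ne0$ and $2x_i-s_i\ne0$ at $P$, and \eqref{eq4.1} eliminates $x_i$
analytically near $P$. After renumbering, $I$ is $\varnothing$, $\{1\}$ or
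$\{1,2\}$, and we may put $s_3=1$.
\begin{itemize}
\item If $I=\varnothing$, then $X$ is nonsingular at $P$.
\item If $I=\{1\}$, we are left with the equation $x_1y_1=tL_1$ in the
coordinates $x_1,y_1,t,s_2$. Here $L_1$ can replace $s_2$ as a coordinate, so $P$
is at worst an ordinary double point.
\item If $I=\{1,2\}$, then $L_1(P)L_2(P)\ne0$. Eliminating $t$ leaves one
equation in $x_1,y_1,x_2,y_2$, with leading term $L_2(P)x_1y_1-L_1(P)x_2y_2$. So
$P$ is an ordinary double point.
\end{itemize}

Thus $X$ is a Fano threefold of genus~$5$ with terminal Gorenstein singularities
and $\OO_X(-K_X)\simeq\OO_X(1)$. It is of the main series, because the Picard
group of a complete intersection of dimension at least~$3$ is generated by
$\OO(1)$ \cite[Exp.~XII, Corollaire~3.7]{9}. For any Weil divisor $F$ on $X$, the
sum $\sum_{\sigma\in G}\sigma(F)$ is the pull-back of a divisor on $X/G=\PP^3$.
Hence $\operatorname{rk}\Cl(X)^G=1$, and $X$ is $G$-Fano. Its hyperplane section
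$$
t=x_1y_1=x_2y_2=x_3y_3=0
$$
is a union of eight planes.
\end{example}

\begin{thebibliography}{9}

\bibitem{1}
Yu.~G. Prokhorov, \textit{On $G$-Fano threefolds}, Izv. Math. \textbf{79}:4
(2015), 795--808; arXiv:1506.07873.

\bibitem{2}
Yu.~G. Prokhorov, \textit{Rationality of Fano threefolds with terminal Gorenstein
singularities.~I}, Proc. Steklov Inst. Math. \textbf{307} (2019), 210--231;
arXiv:1907.05678 (numbering as in the arXiv version).

\bibitem{3}
B. Benedetti, M. Di Marca, M. Varbaro, \textit{Regularity of line
configurations}, J. Pure Appl. Algebra \textbf{222} (2018); arXiv:1608.02134.

\bibitem{4}
A. Degtyarev, \textit{Split hyperplane sections on smooth polarized
$K3$-surfaces}, arXiv:2509.24349.

\bibitem{5}
M. Reid, \textit{Minimal models of canonical $3$-folds}, Algebraic varieties and
analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math. \textbf{1},
North-Holland, Amsterdam, 1983, 131--180.

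\bibitem{6}
Y. Kawamata, \textit{Crepant blowing-up of $3$-dimensional canonical
singularities and its application to degenerations of surfaces}, Ann. of
Math.~(2) \textbf{127} (1988), 93--163.

\bibitem{7}
V.~A. Iskovskikh, Yu.~G. Prokhorov, \textit{Fano varieties}, Algebraic
geometry~V, Encyclopaedia Math. Sci. \textbf{47}, Springer, Berlin, 1999.

\bibitem{8}
R. Hartshorne, \textit{Algebraic geometry}, Grad. Texts in Math. \textbf{52},
Springer, New York, 1977.

\bibitem{9}
A. Grothendieck, \textit{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, Amsterdam,
1968.

\end{thebibliography}

\end{document}
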